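# A short classical proof of Tsimerman's lower bound for Galois orbits of CM points

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2011 Tsimerman proved that the Galois orbit of a CM point of $\mathcal A_g$ has size at least a power of its discriminant, unconditionally for $g\le 6$ and under GRH for all $g$. We give a short proof from classical results. One pigeonhole argument handles the conditional statement, non-maximal orders and non-simple varieties. One combinatorial lemma reduces the unconditional statement to genus theory and the ordinary Brauer–Siegel theorem.

## 1. Introduction

Let $x\in\mathcal A_g(\overline{\mathbb Q})$ correspond to a principally polarized CM abelian variety $A$ of dimension $g$. Put
$$N=|\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)\cdot x|,\qquad R=Z(\mathrm{End}\,A),\qquad \Delta=|\mathrm{Disc}\,R|.$$
Edixhoven [EMO] asked whether $N\gg_g\Delta^{\delta_g}$ for some $\delta_g>0$. The following statement contains the main theorem (Theorem 1.1) of Tsimerman's paper [T1].

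**Theorem.**

**(a)** *For every $g$ there is $\delta_g>0$ such that $N\gg_g\Delta^{\delta_g}$ whenever all simple factors of $A$ have dimension at most $6$. In particular, this holds for all CM points when $g\le 6$.*

**(b)** *Assume GRH for the Dedekind zeta functions of CM fields. Then, for every $g$ and every CM point,*
$$N\gg_g \frac{\Delta^{1/(2g(2g-1))}}{\log\Delta}.$$

### Previous work

Edixhoven treated Hilbert modular surfaces [Ed]. Independently of [T1], Ullmo and Yafaev treated $g\le3$ and obtained bounds under GRH [UY].

Tsimerman later proved a power lower bound unconditionally for all $g$ [T2]. We do not reprove that stronger result. Its proof uses the averaged Colmez conjecture [AGHM, YZ], the Masser–Wüstholz isogeny estimates [MW], and the reduction to maximal orders from [T1]. Binyamini, Schmidt and Yafaev [BSY] replace the isogeny estimates by point counting, but still need the height bound that comes from the averaged Colmez conjecture. See [P] for a recent survey.

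Preprints from autumn 2026 announce zero-free strips for Dedekind zeta functions (see [L1] and the work of OpenAI and of Cureton–Thorner cited there). Another, of about 190 pages, announces GRH for CM fields [L2], which would make (b) unconditional. I have not checked these preprints and do not use them.

### What is new

The main contribution is the proof. It replaces each of the three parts of [T1] by a short argument.

| Step | In [T1] | Here |
|---|---|---|
| Non-maximal orders and non-simple $A$ | Index estimates of Yafaev and Ullmo–Yafaev for Mumford–Tate tori, and a $p$-adic analysis | The lemma that proves (b), plus an elementary count of primes (Lemmas 1 and 2) |
| CM types | Separate arguments for $g=2,3,4,5,6$, with subcases | One lemma (Lemma 3) |
| Class groups | Formulas of Shyr and Ono, Tate–Nakayama duality, Brauer–Siegel for tori, a transfer principle | Genus theory (Lemma 4) and Brauer–Siegel for fields |

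Unlike [T2] and [BSY], we use no heights, transcendence theory or o-minimality. The inputs are classical CM theory, class field theory, the Brauer–Siegel theorem for (a), and the conditional Chebotarev theorem for (b). No result of [T1] or [T2] is used.

The proof also gives the explicit exponent in (b) for arbitrary orders. Section 5, which is not needed for the Theorem, extends the method to dimension $7$.

Several ideas are borrowed. Small split primes were used in this subject by Edixhoven and Yafaev, and Lemma 1 adapts the argument of [T1, §7.3] for maximal orders. The new point is that it can be run inside $R$ itself, and that it then also gives the unconditional reduction. Lemma 2 uses Erdős's deletion argument for products of consecutive integers. Short linear relations among embeddings, and comparison with the class number of a subfield, occur in several cases of [T1, §7.7]. Lemma 3 shows that this one comparison always suffices.

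## 2. Standard facts from CM theory

Implied constants depend only on $g$, and on $\varepsilon>0$ where it appears. For a number field $k$, we write $D_k$, $\mathrm{Cl}_k$ and $h_k$ for the absolute value of its discriminant, its class group and its class number. Complex conjugation is denoted by $c$ or by a bar.

Write $A\sim\prod_t A_t^{m_t}$, where the $A_t$ are simple and pairwise non-isogenous, of CM types $(K_t,\Phi_t)$. Then $R$ is an order in $E=\prod_tK_t$. Put
$$\Sigma_t=\mathrm{Hom}(K_t,\mathbb C),\qquad \Sigma=\bigsqcup_t\Sigma_t=\mathrm{Hom}(E,\mathbb C),\qquad \Phi=\bigsqcup_t\Phi_t,\qquad d=|\Sigma|\le 2g.$$

Let $L\subset\mathbb C$ be the compositum of the fields $i(E)$ for $i\in\Sigma$. It is a Galois CM field. The group $G=\mathrm{Gal}(L/\mathbb Q)$ has order at most $(2g)!$, and $c$ is central in it. The different of a compositum divides the product of the differents, so
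$$D_L\le\Big(\prod_tD_{K_t}\Big)^{|G|}\le\Delta^{|G|}.\tag{1}$$
We call the sets $\sigma\Phi$, for $\sigma\in G$, the *conjugates* of $\Phi$.

**Fact A (separation).** *For distinct $i,j\in\Sigma$, some conjugate of $\Phi$ contains exactly one of $i,j$.*

*Proof.* Let $S_i=\{\sigma\in G:\sigma i\in\Phi\}$. The type of a simple variety is primitive, which means that the right stabilizer of $S_i$ is $\mathrm{Gal}(L/i(E))$ [Sh, §8.2]. Suppose $S_i=S_j$. Then $i(E)=j(E)$, and $j^{-1}i$ is an isomorphism between the corresponding CM types. Varieties of isomorphic type are isogenous [Sh, §6.1], so $i$ and $j$ lie in the same $\Sigma_t$. Write $j=\tau i$. Then $S_i\tau^{-1}=S_j=S_i$, so $\tau$ fixes $i(E)$ pointwise and $j=i$. ∎

For $i\in\Sigma_t$, let $\nu_i=i^{-1}\circ \mathrm{Nm}_{L/i(K_t)}:L^\times\to K_t^\times$. The *reflex norm* $r:L^\times\to E^\times$ has components $r_t=\prod_{i\in\Phi_t}\nu_i$. Directly from the definitions,
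$$\nu_{\sigma i}=\nu_i\circ\sigma^{-1},\qquad i(r(a))=\prod_{\sigma\in G:\ i\in\sigma\Phi}\sigma(a),\qquad r(a)\overline{r(a)}=\mathrm{Nm}_{L/\mathbb Q}(a).\tag{2}$$
These maps and identities extend to ideals and idèles.

Let $\widehat R=R\otimes\widehat{\mathbb Z}$. Define a subgroup of the finite idèles of $L$ by
$$U=\{s\in\mathbb A_{L,f}^\times:\ r(s)\in\alpha\widehat R^\times\text{ for some }\alpha\in E^\times\text{ with }\alpha\bar\alpha\in\mathbb Q\},$$
and let $n$ be its index.

**Fact B (reciprocity).** *We have $n\ll N$.*

*Proof.* Principally polarized abelian varieties with level $3$ structure have a fine moduli space. Hence $A$, its polarization and its $3$-torsion points can be defined over a number field of degree $\ll N$. All endomorphisms are defined over any field over which the $3$-torsion is rational [Si, Theorem 2.4]. Adjoin $L$ and call the resulting field $k_A$, so that $[k_A:L]\ll N$.

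We use the main theorem of complex multiplication in the following form ([ST, §7, Theorems 10 and 11], applied to each $A_t$). Let $z$ be an idèle of $k_A$, and let $s$ be the finite part of $\mathrm{Nm}_{k_A/L}(z)$. Then the Artin symbol of $z$ acts on the Tate module $H_1(A,\mathbb Z)\otimes\widehat{\mathbb Z}$ as $u=\alpha\,r(s)^{-1}$, for some $\alpha\in E^\times$.

Since $u$ is an automorphism of the Tate module and $R=E\cap\mathrm{End}\,H_1(A,\mathbb Z)$, we have $u\in\widehat R^\times$. Also, $u$ multiplies the Weil pairing by a scalar, and the Rosati involution is complex conjugation on $E$. Hence $u\bar u\in\mathbb A_{\mathbb Q,f}$, and (2) gives $\alpha\bar\alpha\in E\cap\mathbb A_{\mathbb Q,f}=\mathbb Q$.

So $U$ contains all norms from $k_A$. By (2) it also contains $L^\times$. Class field theory now gives $n\le[k_A:L]$. ∎

It therefore suffices to bound $n$ from below.

## 3. Split primes

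Let $\pi_L(Y)$ be the number of rational primes $p<Y$ that split completely in $L$. Put
$$X=\tfrac12\Delta^{1/(d(d-1))}.$$

**Lemma 1.** *We have $\pi_L(X)\le n+\log_2\Delta$.*

*Proof.* Suppose not. Then more than $n$ completely split primes $p<X$ do not divide $\Delta$. For each of them, choose a prime $\mathfrak p$ of $L$ above $p$, and an idèle $s_p$ that is a uniformizer at $\mathfrak p$ and $1$ elsewhere. By the pigeonhole principle, $s_p/s_q\in U$ for two distinct such primes $p,q$.

Take $\alpha$ as in the definition of $U$ and put $\beta=q\alpha$. By (2),
$$\beta\,\mathcal O_E=r(\mathfrak p)\,\overline{r(\mathfrak q)}.$$
The element $\beta$ has three properties.

1. *It lies in $R$.* It is integral, and $R$ is maximal at $p$ and $q$. At every other prime $\ell$, the idèle $r(s_p/s_q)$ has component $1$, so $\alpha\in R\otimes\mathbb Z_\ell$.

2. *It is small.* The number $\beta\bar\beta$ is a positive rational generating $pq\,\mathcal O_E$. Hence $|i(\beta)|=\sqrt{pq}<X$ for all $i\in\Sigma$.

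3. *The $d$ numbers $i(\beta)$ are distinct.* The primes $\sigma\mathfrak p$, for $\sigma\in G$, are distinct. By (2), $\sigma\mathfrak p$ divides $i(\beta)$ exactly when $i\in\sigma\Phi$. Now apply Fact A.

Thus $\mathbb Z[\beta]$ has finite index in $R$, and
$$\Delta\le|\mathrm{Disc}\,\mathbb Z[\beta]|=\prod_{i\ne j}|i(\beta)-j(\beta)|<(2X)^{d(d-1)}=\Delta.$$
This is a contradiction. ∎

**Proof of Theorem (b).** We may assume that $\Delta$ is large. Under GRH for $\zeta_L$, the effective Chebotarev theorem [LO, Theorem 1.1] gives
$$\pi_L(X)=\frac{\mathrm{Li}(X)}{|G|}+O\big(\sqrt X\log(D_LX)\big).$$
By (1), $\log D_L\ll\log\Delta\ll\log X$. Lemma 1 and Fact B therefore give $N\gg n\gg X/\log X$. Since $d\le 2g$, this proves (b). ∎

Without GRH, split primes are still plentiful beyond a fixed power of $D_L$.

**Lemma 2.** *There is $C=C(g)$ such that, for every integer $M\ge CD_L$,*
$$\pi_L\big((2M)^{2|G|}\big)\ge \frac{M}{3|G|}.$$

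*Proof.* Minkowski's convex body theorem gives a nonzero $\theta\in\mathcal O_L$ with
$$|\mathrm{Re}\,\theta|<1,\qquad|\mathrm{Im}\,\theta|\ll D_L^{1/2},\qquad|\sigma\theta|<1\quad(\sigma\ne1,c).$$
Its norm is at least $1$, so $|\theta|\ge1$ and $\theta$ is not real. Hence $\sigma\theta\ne\theta$ for all $\sigma\neq1$. For $C$ large, all conjugates of $\theta$ have absolute value at most $M$.

Consider the $M$ numbers $m-\theta$, where $m\in\mathbb Z$ and $M^2+M<m\le M^2+2M$. All their conjugates have absolute value strictly between $M^2$ and $4M^2$. Let $\mathcal P$ be the set of prime ideals dividing at least one of these numbers.

For each $\mathfrak p\in\mathcal P$, mark one number $m_{\mathfrak p}-\theta$ of maximal $\mathfrak p$-adic valuation. For $m\ne m_{\mathfrak p}$ we then have
$$v_{\mathfrak p}(m-\theta)\le v_{\mathfrak p}(m-m_{\mathfrak p}).$$
Moreover, $\prod_{m\ne m_{\mathfrak p}}|m-m_{\mathfrak p}|=a!\,b!$ with $a+b=M-1$, and this divides $M!$. So the product of the unmarked numbers divides $M!$ in $\mathcal O_L$. Taking norms and using $M!\le M^M$, we see that at most $M/2$ numbers are unmarked. Hence $|\mathcal P|\ge M/2$.

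At least $M/(2|G|)$ rational primes lie below $\mathcal P$, and each is less than $(4M^2)^{|G|}$. Only $O(\log M)$ of them divide the discriminant of $\theta$. Let $p$ be one of the others, with $\mathfrak p\mid p$ and $\theta\equiv m\pmod{\mathfrak p}$. If $\sigma\mathfrak p=\mathfrak p$, then $\sigma\theta\equiv m\equiv\theta\pmod{\mathfrak p}$, which forces $\sigma=1$. So $p$ splits completely. The lemma follows for $C$ large. ∎

Take $M=\lceil C'(n+D_L+\log\Delta)\rceil$ with $C'=C'(g)$ large. Lemmas 1 and 2 give $\pi_L(X)<\pi_L((2M)^{2|G|})$, so $X<(2M)^{2|G|}$. Thus $\Delta$ is bounded by a fixed power of $2M$. Absorbing the power of $\log\Delta$, we obtain, unconditionally and in every dimension,
$$\Delta\ll(n+D_L)^{\kappa}\qquad\text{for some }\kappa=\kappa(g).\tag{3}$$
To prove (a), it remains to bound $D_L$ by a power of $n$.

## 4. Simple factors of dimension at most six

Let $K$ be a field $K_t$ of largest discriminant. Let $2e$ be its degree and $F$ its maximal totally real subfield. By (1),
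$$D_L\le D_K^{g|G|}.\tag{4}$$

From now on, $\Sigma,\Phi,r$ stand for $\Sigma_t,\Phi_t,r_t$. So $G$ is transitive on $\Sigma$, and the conjugates of $\Phi$ separate the points of $\Sigma$. The complement $\bar\Psi$ of a conjugate $\Psi$ is again a conjugate.

**Lemma 3.** *Let $2\le e\le6$. Let $y$ be a $G$-equivariant map from $\Sigma$ to a $G$-module such that $y(\bar i)=-y(i)$ and*
$$\sum_{i\in\Psi\setminus\Psi'}y(i)=0\qquad\text{for all conjugates }\Psi,\Psi'\text{ of }\Phi.\tag{5}$$
*Then every nonempty fibre of $y$ has at least three elements.*

*Proof.* The nonempty fibres are permuted transitively by $G$. Suppose that they have size at most $2$. Call $|\Psi\setminus\Psi'|$ the *distance* between $\Psi$ and $\Psi'$. It counts the pairs $\{i,\bar i\}$ on which the two types differ. Replacing $\Psi'$ by its complement changes a distance $\rho$ to $e-\rho$.

*Step 1: distance $2$ occurs.* No $y(i)$ is zero, since otherwise $y$ would vanish identically. By (5), the distances $1$ and $e-1$ do not occur. So conjugates from different complementary pairs are at a distance in $[2,e-2]$.

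A family of $m$ complementary pairs separates at most $2^m$ points. Since $|\Sigma|\ge4$, there are at least two pairs, and so $e\ge4$. Then $|\Sigma|\ge 8$, so there are at least three pairs.

Take conjugates from three different pairs. Their three mutual distances have even sum, because each $\{i,\bar i\}$ contributes $0$ or $2$. So one of the distances is even. As $e\le6$, it equals $2$ or $e-2$. After taking a complement if necessary, it equals $2$.

*Step 2: the fibres.* Now (5) gives $y(i)+y(j)=0$ for some $i,j$ with $j\ne i,\bar i$. Thus $\{i,\bar j\}$ and $\{\bar i,j\}$ are two different fibres. By transitivity, $\Sigma$ is a disjoint union of $e/2\le3$ blocks $P\sqcup\bar P$, where $P$ and $\bar P$ are fibres of size $2$.

Let $S(\Psi)$ be the set of fibres contained in $\Psi$. Its size $w$ is the same for all conjugates $\Psi$. If $w=e/2$, no conjugate separates $i$ from $\bar j$. If $w=0$, no conjugate separates $i$ from $j$. Hence either $w=1$, or $w=2$ and $e=6$. By transitivity, every fibre belongs to some $S(\Psi)$.

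*Step 3: contradiction.* The block $P\sqcup\bar P$ contributes $(|\Psi\cap P|-|\Psi'\cap P|)\,y(P)$ to (5). The number $|\Psi\cap P|-1$ is $1$, $-1$ or $0$ according as $\Psi$ contains $P$, $\bar P$ or neither. So (5) says that
$$\sum_{P\in S(\Psi)}y(P)\quad\text{is independent of }\Psi.$$
Since $y$ takes different values on different fibres, two sets $S(\Psi)$ cannot differ by the exchange of a single fibre.

This rules out $w=1$. For $w=2$, it shows that the distinct sets $S(\Psi)$ partition the six fibres into three pairs. The involution $c$ must fix one of these three pairs, so $S(\Psi)=S(\bar\Psi)$ for some $\Psi$. This is impossible because $\Psi\cap\bar\Psi=\emptyset$. ∎

The next lemma is a standard estimate from genus theory. For a $\Gamma$-module $V$, we write $V_\Gamma$ for the largest quotient on which $\Gamma$ acts trivially.

**Lemma 4.** *Let $k\subset k'\subset L$, with $k'/k$ Galois with group $\Gamma$. The kernel of the norm map $(\mathrm{Cl}_{k'})_\Gamma\to\mathrm{Cl}_k$ has order $\ll D_L^\varepsilon$. In particular, $|(\mathrm{Cl}_{k'})_\Gamma|\ll h_kD_L^\varepsilon$.*

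*Proof.* Let $\mathcal G_k$ be the absolute Galois group of $k$, and let $H_k$ be its group of everywhere unramified characters. By class field theory, $H_k$ is dual to $\mathrm{Cl}_k$, and restriction is dual to the norm. So we must bound the cokernel of $H_k\to H_{k'}^\Gamma$.

Let $W$ be the group of characters of $\mathcal G_k$ that become everywhere unramified over $k'$. The inflation–restriction sequence
$$\mathrm{Hom}(\mathcal G_k,\mathbb Q/\mathbb Z)\to\mathrm{Hom}(\mathcal G_{k'},\mathbb Q/\mathbb Z)^\Gamma\to H^2(\Gamma,\mathbb Q/\mathbb Z)$$
is exact, and its last term has order $O(1)$. So the image of $W$ has index $O(1)$ in $H_{k'}^\Gamma$.

On the inertia group at a place of $k$, a character in $W$ factors through the corresponding inertia subgroup of $\Gamma$. Hence $[W:H_k]\le|\Gamma|^b$, where $b$ is the number of places of $k$, finite or infinite, that ramify in $k'$. Finally, $b\ll1+\omega(D_L)$, where $\omega$ counts distinct prime factors. So $|\Gamma|^b\ll D_L^\varepsilon$. ∎

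**Proof of Theorem (a).** Here $e\le6$. Write class groups additively, and put
$$Q=\mathrm{Cl}_K/r(\mathrm{Cl}_L).$$
The surjection $\mathbb A_{L,f}^\times\to r(\mathrm{Cl}_L)$ kills $U$, so $|Q|\ge h_K/n$.

Let $G$ act on $\mathrm{Hom}(\mathrm{Cl}_L,Q)$ by $\sigma f=f\circ\sigma^{-1}$, and let $f_i$ be the element induced by $\nu_i$. By (2), $f_{\sigma i}=\sigma f_i$. By the definition of $Q$, we have $\sum_{i\in\Phi}f_i=0$. Hence $\sum_{i\in\Psi}f_i=0$ for every conjugate $\Psi$. Subtracting two such equations shows that the equivariant map
$$y(i)=f_i-f_{\bar i}$$
satisfies (5). Fix $i$ and identify $K$ with $i(K)$. We bound $|Q|$ by bounding the cokernel and the image of $y(i):\mathrm{Cl}_L\to Q$.

*The cokernel.* The map $y(i)$ is the composite
$$\mathrm{Cl}_L\xrightarrow{\ \mathrm{Nm}\ }\mathrm{Cl}_K\xrightarrow{\ 1-c\ }\mathrm{Cl}_K\longrightarrow Q.$$
By class field theory, the first map has cokernel of order at most $[L:K]$. By Lemma 4 for $K/F$, the second has cokernel of order $\ll h_FD_L^\varepsilon$. The third is onto. Therefore
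$$h_K/n\le|Q|\ll h_F\,|\mathrm{im}\,y(i)|\,D_L^\varepsilon.\tag{6}$$

*The image.* Let $\Gamma\subset G$ be the stabilizer of $y(i)$, and let $k=L^\Gamma$. Then $k\subset K$, and $[K:k]$ is the size of a fibre of $y$. If $e\ge2$, Lemma 3 gives $[K:k]\ge3$. If $e=1$, then (5) gives $y=0$, so $k=\mathbb Q$. In both cases $D_k^3\le D_K$.

The map $y(i)$ factors through $(\mathrm{Cl}_L)_\Gamma$. Lemma 4 and the elementary bound $h_k\ll D_k^{1/2+\varepsilon}$ give
$$|\mathrm{im}\,y(i)|\ll D_K^{1/6}D_L^\varepsilon.\tag{7}$$

*Conclusion.* For fields of fixed degree, the Brauer–Siegel theorem [B] says that the class number times the regulator is $D^{1/2+o(1)}$ as the discriminant $D$ tends to infinity. The regulators of $K$ and $F$ agree up to a bounded factor [W, Proposition 4.16], and $D_F^2\le D_K$. Hence
$$h_K/h_F\gg(D_K/D_F)^{1/2}D_K^{-\varepsilon}\ge D_K^{1/4-\varepsilon}.\tag{8}$$

Combining (6), (7) and (8), and using (4) to absorb $D_L^\varepsilon$, we get
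$$n\gg D_K^{1/4-1/6-\varepsilon}=D_K^{1/12-\varepsilon}.$$
By (4), $D_L\ll n^{13g|G|}$. By (3) and Fact B, $\Delta\ll N^{13g|G|\kappa}$. Since $|G|\le(2g)!$, this proves (a). ∎

As in [T1], the implied constant in (a) is ineffective, and the Brauer–Siegel theorem is the only reason.

## 5. A supplement: dimension seven

We use one further published result. A number field $F$ of degree $m$ satisfies $|\mathrm{Cl}_F[2]|\ll_{m,\varepsilon}D_F^{1/2-1/(2m)+\varepsilon}$ [BST+, Theorem 1.1].

**Proposition.** *Part (a) of the Theorem holds with $7$ in place of $6$.*

*Proof.* Let $e=7$, and define $y$ as in the proof of (a). The bounds (6) and (8) still hold. If the fibres of $y$ have at least three elements, so does (7), and we are done. Suppose that they have at most two.

As in Lemma 3, the distances $1$ and $6$ do not occur. A distance $2$ or $5$ would split the $14$ points of $\Sigma$ into blocks of four. So conjugates from different complementary pairs are at distance $3$ or $4$.

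By transitivity, some element of $G$ acts on $\Sigma$ with order $7$. By Fact A, it moves some conjugate $\Psi_0$. The orbit $\Psi_0,\dots,\Psi_6$ has odd size and $c$ is central, so no two of its members are complementary.

After taking complements, we may assume that $T_a=\Psi_0\setminus\Psi_a$ has three elements for $1\le a\le6$. For $a\ne b$, the distance from $\Psi_a$ to $\Psi_b$ is $6-2|T_a\cap T_b|$, so $|T_a\cap T_b|=1$. Since $6\cdot3>2\cdot7$, some $i\in\Psi_0$ lies in three of the sets $T_a$. These three sets cover every other point of $\Psi_0$ exactly once. Adding their relations (5) gives
$$2y(i)+\sum_{j\in\Psi_0}y(j)=0.$$
The sum vanishes by (5) for $\Psi_0$ and $\bar\Psi_0$. Hence $2y(i)=0$, and so $y(i)=y(\bar i)$.

Identify $K$ with $i(K)$. Then $y(i)$ factors through $V/2V$, where $V=(\mathrm{Cl}_L)_{\mathrm{Gal}(L/F)}$. By Lemma 4 and the quoted bound,
$$|\mathrm{im}\,y(i)|\le|V[2]|\ll|\mathrm{Cl}_F[2]|\,D_L^\varepsilon\ll D_F^{3/7}D_L^{2\varepsilon}\le D_K^{3/14}D_L^{2\varepsilon}.$$
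Using this in place of (7) gives $n\gg D_K^{1/28-\varepsilon}$, and we conclude as before. ∎
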